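# Exact scaling laws for coherence time and sensitivity in heavy-tailed open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The lifetime of coherence under random environmental couplings limits the performance of large quantum memories and sensors. Simulations at Hilbert-space dimension $N=50$ recently showed that heavy-tailed couplings raise coherence time and sensitivity by about two orders of magnitude. Here, we prove large-$N$ laws for this model at every tail exponent $\nu$. Without a Hamiltonian, or with a weak one, the spectral gap tends to 1 for $\nu>2$ and to exactly 3/4 at $\nu=2$. For $\nu<2$ it closes as $(N\ln N)^{1-2/\nu}$, with an explicit random prefactor. In that regime, coherence follows a stretched exponential with a lifetime of order $N^{2/\nu-1}$. The optimal quantum Fisher information grows as $N^{4/\nu-2+o(1)}$, compared with at most order $\ln^2N$ for Gaussian couplings. The enhancement is therefore unbounded. It is also basis dependent: the same couplings attached to Pauli operators erase every state in polylogarithmic time.

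# Introduction

Random matrices describe the features of complex quantum dynamics that do not depend on microscopic detail. For Markovian open systems, Gaussian ensembles have yielded a universal lemon-shaped spectrum [1], gap formulas and scaling regimes [2,3], decoherence rates [4], and spectral boundaries in the presence of a Hamiltonian [5]; see ref. [6] for a review. Power-law variance profiles produce transitions between fast and slow relaxation [7].

Yu, Piao and Park [8] replaced the Gaussian couplings by Student's $t$ variables with tail exponent $\nu$. At $N=50$, they observed gap narrowing for $\nu\le2$ and a 20:80 division into fast and slow modes at $\nu=1$. They also found a roughly hundredfold increase in coherence time and sensitivity, and argued that the tail behaviour is independent of the operator basis.

To our knowledge, these simulations remain the best available results for the model. A single dimension cannot show whether the enhancement saturates or grows, where the gap closes, or whether the ratio 20:80 persists. It is also unknown whether the observed sensitivity improves the precision of a measurement.

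Here, we answer these questions analytically. We reduce the non-Hermitian generator, with controlled errors, to a network of levels with heavy-tailed transition rates. Classical networks of this kind were studied in ref. [9], and the link between extreme Laplacian eigenvalues and extreme degrees is known for lighter tails [10,11]. We derive the sharp gap for rates of infinite mean and transfer it to the full quantum generator. The reduction also gives the limiting spectrum, the decay law of coherence, and the growth exponent of the quantum Fisher information.

## Results

**Heavy-tailed Lindblad ensembles**

We consider the ensemble of ref. [8], with $\hbar$ and the overall coupling strength set to one:

$$\frac{d\rho}{dt}=L\rho=-i[H,\rho]+\sum_{k,l=1}^{M}K_{kl}\Big(S_l\rho S_k-\frac12\{S_kS_l,\rho\}\Big),\qquad K=\frac{NG}{\operatorname{Tr}G},\quad G=XX^\dagger. \tag{1}$$

Here $M=N^2-1$. The real and imaginary parts of the entries of the $M\times M$ matrix $X$ are independent Student's $t$ variables with $\nu$ degrees of freedom. The Gaussian ensemble is included as $\nu=\infty$.

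Unless stated otherwise, $\{S_k\}$ is the standard orthonormal SU($N$) basis. It contains $N-1$ diagonal generators and, for each link $\{m,n\}$ between two levels, the generators $S^{x,y}_{mn}=\sigma^{x,y}_{mn}/\sqrt2$. With the weights $w_k=G_{kk}$, we define link rates and escape rates by

$$c_{mn}=\frac{w^x_{mn}+w^y_{mn}}2,\qquad q_m=\sum_{n\ne m}c_{mn}. \tag{2}$$

Throughout, $\nu$ is fixed, $N\to\infty$, $\ell=\ln N$ and $a=\min(\nu/2,1)$. Limits and the symbols $O$ and $o$ for random quantities are meant in probability, and $\Rightarrow$ denotes convergence in distribution.

Let $Z$ be the positive stable variable with $\mathbb Ee^{-sZ}=e^{-s^a}$, so that $Z=1$ when $a=1$. Multiplying $X$ by a constant leaves $K$ unchanged, and we choose this constant so that $q_m\Rightarrow Z$ (Methods). Then $K=G/\tau$, where the time scale $\tau=\operatorname{Tr}G/N$ satisfies

$$\tau\to1\quad(\nu>2),\qquad \tau\to\frac43\quad(\nu=2),\qquad \frac{\tau}{(N/2)^{2/\nu-1}}\Rightarrow Z\quad(\nu<2). \tag{3}$$

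Equation (3) contains the mechanism. The normalization involves about $N^4$ entries of $X$, whereas a given level is coupled through about $N^3$ of them. For $\nu<2$, a few entries dominate the normalization, and these entries miss almost every level.

We call $H$ *weak* if $\tau\|H\|=O(N^{-c})$ for some $c>0$. This includes $H=0$. For $\nu>1$, it also includes the Gaussian unitary ensemble (GUE) with the normalization $\langle\operatorname{Tr}H^2\rangle=1/N$ stated in refs. [1,8], for which $\|H\|=O(1/N)$.

**Gap scaling**

The spectral gap $\Delta\lambda$ is the smallest value of $-\mathrm{Re}\,\lambda$ among the eigenvalues of $L$ on traceless matrices. Because $L$ is not normal, we also use the contraction rate

$$\gamma=\min\big\{-\mathrm{Re}\operatorname{Tr}[Y^\dagger L(Y)]:\ \operatorname{Tr}Y=0,\ \operatorname{Tr}[Y^\dagger Y]=1\big\}. \tag{4}$$

This rate does not depend on $H$, and $\Delta\lambda\ge\gamma$ for every $H$. Set $g=a[(1-a)/\ell]^{1/a-1}$ for $\nu<2$, and $g=1$ otherwise.

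**Theorem 1.** *For every $\nu$, $\gamma=(1+o(1))g/\tau$. For weak $H$, also $\Delta\lambda=(1+o(1))g/\tau$. In particular, for weak $H$,*

$$\Delta\lambda\to1\quad(\nu>2),\qquad \Delta\lambda\to\frac34\quad(\nu=2),\qquad \Big(\frac{N\ln N}{2-\nu}\Big)^{2/\nu-1}\Delta\lambda\Rightarrow\frac{\nu}{2Z}\quad(\nu<2). \tag{5}$$

All proofs are given in Methods. The gap closes for every $\nu<2$, but it stays open at $\nu=2$, although the variance is already infinite there. The value 3/4 is the ratio $\ln N^3/\ln N^4$.

At $\nu=1$, we have $Z=1/(2\chi^2)$ with $\chi$ a standard normal variable, so that $N\ln N\,\Delta\lambda\Rightarrow\chi^2$. Relative fluctuations between realizations therefore persist at all sizes.

**Bulk and outliers**

The same time scale governs the rest of the spectrum.

**Theorem 2.** *For weak $H$, the empirical distribution of the eigenvalues of $-\tau L$ converges weakly to the law of $2^{1/a-1}Z$ on the positive real axis. For $H=0$ and $\nu<2$, the fraction of eigenvalues of $L$ with $\mathrm{Re}\,\lambda<-1$ is*

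$$f=(1+o(1))\,\frac{2^{1-a}}{\Gamma(1-a)}\,\tau^{-a}. \tag{6}$$

The fraction of fast modes thus vanishes as $N^{\nu/2-1}$. At $\nu=1$, Eq. (6) gives $\sqrt N f\Rightarrow\sqrt{8/\pi}\,|\chi|$, and this limit has mean $4/\pi$. Inserting $N=50$ gives $4/(\pi\sqrt{50})\approx0.18$. This is consistent with the 20:80 ratio of ref. [8], and it shows that the ratio is specific to the simulated dimension.

**Coherence dynamics**

As in ref. [8], we start from a Haar random pure state $\psi$, independent of $X$ and $H$. We measure coherence by the relative entropy [12] $C_E=S(\mathrm{diag}\,\rho)-S(\rho)$, where $S$ is the von Neumann entropy.

**Theorem 3.** *For weak $H$, every $\nu$ and every fixed $s\ge0$,*

$$\frac{C_E(t=s\tau)}{\ln N}\to\exp(-s^{a}). \tag{7}$$

The $1/e$ coherence time is therefore $\tau$. Relative to Gaussian couplings, it is unchanged for $\nu>2$, longer by the factor 4/3 at $\nu=2$, and longer by a factor of order $N^{2/\nu-1}$ for $\nu<2$. The stretched exponential comes from averaging over stable rates, a mechanism familiar from classical relaxation [13].

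A stronger Hamiltonian carries amplitude toward the strongly damped levels. The enhancement nevertheless remains unbounded.

**Theorem 4.** *Let $\nu<2$ and $\|H\|\le h$. The bound $h$ and the time $t$ are deterministic and may depend on $N$, and $H$ may depend on $X$. With $\psi_t=e^{-iHt}\psi$,*

$$1-\langle\psi_t|\rho(t)|\psi_t\rangle=O\Big(t^a\Big[\frac{1+ht}{N}\Big]^{1-a}\Big). \tag{8}$$

*Consequently, the evolution is asymptotically noiseless, and $C_E(t)/\ln N\to1$, whenever*

$$t=o(t_h),\qquad t_h=\min\big\{N^{2/\nu-1},\,(N/h)^{1-\nu/2}\big\}. \tag{9}$$

*Conversely, for every $H$ and every initial state, $\|\rho(t)-I/N\|_1=o(1)$ once $t\ge\ell/\gamma$.*

For $h=O(1/N)$ and $1\le\nu<2$, the two bounds agree up to logarithmic factors. For a Hamiltonian of norm of order one, coherence still survives at all times $o(N^{1-\nu/2})$.

**Sensitivity**

We perturb the Hamiltonian to $H+\theta V$, where $V$ is Hermitian, traceless and independent of $\psi$, with $\|V\|\le1$ and $\operatorname{Tr}V^2/N\to v>0$. The quantum Fisher information $F(t)$ of $\rho(t)$ at $\theta=0$ sets the attainable variance per repetition, $1/F$, in estimating $\theta$ [14]. Let $F_{\max}$ be its supremum over times and initial states of the system.

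**Theorem 5.** *For every $\nu$ and $H$, $F_{\max}\le16(\ell/\gamma)^2$ with probability tending to one. For $\nu<2$, suppose that $t=o(t_h)$ and that either $[H,V]=0$ or $ht\to0$. Then a Haar random probe reaches the noiseless value:*

$$F(t)\ge(4-o(1))\,v\,t^2. \tag{10}$$

*In particular,*

$$F_{\max}=N^{4/\nu-2+o(1)}\quad\big(\nu<2,\ h=O(N^{1-2/\nu})\big),\qquad F_{\max}=O(\ln^2N)\quad(\nu\ge2). \tag{11}$$

At $\nu=1$, the smallest resolvable signal is thus reduced by a factor of at least $N^{1-o(1)}$ relative to Gaussian couplings with the same $\operatorname{Tr}K$. The longer lifetime accounts for the whole exponent in Eq. (11). Quasi-degeneracies, proposed in ref. [8] as the source of sensitivity, add no further power of $N$ to this figure of merit.

**Basis dependence**

A change of operator basis preserves the tail exponent of individual couplings [8]. It does not preserve the dynamics.

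**Theorem 6.** *Let $\nu<2$, let $N$ be a power of two, and take $S_k=P_k/\sqrt N$ in Eq. (1), where the $P_k$ are the nonidentity Pauli strings. Then $\gamma>0$ with probability tending to one, and $1/\gamma=O(\ell^{2/\nu-1})$. For every $H$ and every initial state, $\|\rho(t)-I/N\|_1=o(1)$ once $t\ge\ell/\gamma$, a time that is $O(\ell^{2/\nu})$.*

The same matrix $K$ therefore gives a polynomial lifetime in the SU($N$) basis and at most a polylogarithmic lifetime in the Pauli basis.

## Discussion

Infinite variance alone does not produce a large enhancement. At $\nu=2$ the gain in lifetime is only 4/3, and for $\nu<2$ it depends on the operators to which the large couplings attach. An off-diagonal SU($N$) generator acts on two levels, so the dominant couplings leave most of the Hilbert space untouched. A Pauli string acts on every level. A platform that aims to use heavy tails must therefore control the support of its dominant noise channels as well as their statistics.

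Our statements are asymptotic, and we give no finite-size error bars. Convergence may be slow where logarithms enter. For strong Hamiltonians, Theorem 4 bounds the lifetime from both sides but does not determine its exponent. We also do not treat individual Petermann factors, level spacings, or sensing with ancillas and error correction.

In conclusion, we determined the gap, the bulk spectrum, the coherence decay and the sensitivity exponent of heavy-tailed random Lindblad dynamics with weak Hamiltonians. The enhancement observed at one dimension grows as a power of $N$ precisely when $\nu<2$.

## Methods

**Notation and quoted results.** We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. Superoperators are treated as $N^2\times N^2$ matrices, and $\mathrm{Re}\,A=(A+A^\dagger)/2$. If $\mathrm{Re}\,A\le c$, then $\|e^{tA}\|\le e^{ct}$ and $\|(z-A)^{-1}\|\le1/(z-c)$ for $z>c$. "With high probability" (w.h.p.) means with probability tending to one. Besides standard limit and Tauberian theorems [15], we use three results.

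*(K) Kahan [16].* Let $A$ and $B$ be $n\times n$ matrices with $A$ Hermitian. Their eigenvalues can be paired so that all differences are at most $(\log_2n+2.038)\|A-B\|$. They can also be paired so that the squared moduli of the differences sum to at most $2\|A-B\|_2^2$.

*(B) Bandeira and van Handel [17].* Let $A$ be a real symmetric $n\times n$ matrix with independent centred entries bounded by $\sigma_*$. If the variances in each row sum to at most $\sigma^2$, then $\mathbb E\|A\|\le C(\sigma+\sigma_*\sqrt{\ln n})$.

*(T) Tropp [18].* Let $0\le A_j\le r$ be independent $n\times n$ matrices with $\sum_j\mathbb EA_j\ge\mu$. For $0<\eta<1$, the inequality $\sum_jA_j\ge(1-\eta)\mu$ fails with probability at most $ne^{-\eta^2\mu/(2r)}$.

**Normalization.** We divide $X$ by $\sqrt b$, with $b$ chosen as follows.

For $\nu<2$, the unscaled variable $|X_{11}|^2$ has a tail asymptotic to a multiple of $y^{-a}$. Hence $-\ln\mathbb Ee^{-s|X_{11}|^2}\sim\kappa s^a$ as $s\to0$, for some $\kappa>0$. Take $b=(2^{1-a}\kappa N^3)^{1/a}$. Independence gives, uniformly for $0<s\le N^{1/a}$,

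$$-\ln\mathbb Ee^{-sw_k}=(1+o(1))\frac{(2s)^a}{2N},\qquad -\ln\mathbb Ee^{-sc_{mn}}=(1+o(1))\frac{s^a}{N}. \tag{12}$$

Thus $q_m\Rightarrow Z$. The Laplace exponent of $\tau=\sum_kw_k/N$ is $(1+o(1))(N/2)^{1-a}s^a$, which gives Eq. (3).

For $\nu\ge2$, let $\sigma^2(y)=\mathbb E[x^2;\,x^2\le y]$ for an unscaled real entry $x$. This function has a finite limit for $\nu>2$ and is asymptotic to a multiple of $\ln y$ for $\nu=2$. By the weak law of large numbers, a sum of $n$ independent copies of $x^2$ is $(1+o(1))n\sigma^2(n)$. Taking $b=2N^3\sigma^2(N^3)$ gives $q_m\to1$ and $\tau=(1+o(1))\sigma^2(N^4)/\sigma^2(N^3)$, as in Eq. (3).

Let $w^z$ be the total weight of the diagonal generators. For every $\nu$,

$$w^z=O(1),\qquad \sum_{m<n}\min(1,c_{mn})=O(N). \tag{13}$$

For $\nu<2$, this follows from Eq. (12) and $\min(1,x)\le2(1-e^{-x})$. For $\nu\ge2$, it follows from the weak law and $\sum_{m<n}c_{mn}\le N\tau/2$.

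For $k\ne l$, $G_{kl}$ is a sum of $M$ independent symmetric terms. Averaging over their signs gives $\mathbb E|G_{kl}|^p\le M(\mathbb E|X_{11}|^p)^2\le C_pN^{2-3p/a}$ for $0<p<2a$. For each $\epsilon>0$, we can therefore choose $p<2a$ close to $2a$ so that, for large $N$,

$$\mathbb E|G_{kl}|^p\le N^{-4+\epsilon}. \tag{14}$$

**Off-diagonal couplings.** Write $L=-i[H,\cdot]+\mathcal D/\tau$, where $\mathcal D=\sum_{k,l}G_{kl}\mathcal T_{kl}$ and $\mathcal T_{kl}Y=S_lYS_k-\frac12\{S_kS_l,Y\}$. Let $\mathcal D_0$ contain the terms with $k=l$. Let $\mathcal R_u$ contain those with $k\ne l$ and $|G_{kl}|\le u$.

Every orthonormal traceless Hermitian basis satisfies $\sum_kS_kYS_k=(\operatorname{Tr}Y)I-Y/N$. Hence $\sum_{k,l}\|S_kS_l\|_2^2=M^2/N$. Since $\|\mathcal T_{kl}\|_2\le1+\sqrt N\|S_kS_l\|_2$, we obtain $\sum_{k,l}\|\mathcal T_{kl}\|_2^2\le4M^2$.

The law of $X$ is invariant under sign changes and permutations of its rows. Averaging $\|\mathcal R_u\|_2^2$ over signs removes all cross terms between different pairs $\{k,l\}$. Averaging over permutations then replaces each squared coefficient by its mean over pairs. Markov's inequality gives

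$$\|\mathcal R_u\|_2^2=O\Big(\sum_{k\ne l}|G_{kl}|^2\,\mathbf 1_{|G_{kl}|\le u}\Big). \tag{15}$$

Next consider $W=\mathcal D(I)=\sum_{k,l}G_{kl}[S_l,S_k]$. In the SU($N$) basis, only $O(N^3)$ of these commutators are nonzero, and each has Hilbert–Schmidt norm at most 2. Sign averaging, Eq. (14) and the inequality $(\sum|z_i|^2)^{p/2}\le\sum|z_i|^p$ give $\mathbb E\|W\|_2^p\le CN^{-1+\epsilon}$. The same inequality applies to Eq. (15) with $u=\infty$. Therefore

$$\|\mathcal D-\mathcal D_0\|_2=O(N^\epsilon)\ \text{ for every }\epsilon>0,\qquad \|W\|_2=O(N^{-1/3}). \tag{16}$$

The first estimate holds in any orthonormal traceless Hermitian basis.

The jump operators of $\mathcal D$ are $J_j=\sum_k\overline{X_{kj}}S_k=A_j-iA_{M+j}$, where $A_1,\dots,A_{2M}$ are independent, identically distributed and Hermitian. Using $W=\sum_j[J_j,J_j^\dagger]$, we find

$$\mathrm{Re}\,\mathcal D=-\frac12\sum_{j=1}^{2M}[A_j,[A_j,\cdot\,]]+\frac14\{W,\cdot\}\le\frac{\|W\|}2. \tag{17}$$

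**Diagonal couplings.** The operator $\mathcal D_0$ is Hermitian and nonpositive. On diagonal matrices, $-\mathcal D_0$ acts as the graph Laplacian $(\Lambda y)_m=\sum_nc_{mn}(y_m-y_n)$. Direct multiplication shows that $S^x_{mn}$ and $S^y_{mn}$ are eigenvectors of $-\mathcal D_0$, with eigenvalues

$$\omega^\pm_{mn}=\frac{q_m+q_n}2\pm\frac{w^y_{mn}-w^x_{mn}}2+\phi_{mn},\qquad \phi_{mn}=\frac12\sum_{k\ \mathrm{diagonal}}w_k\big[(S_k)_{mm}-(S_k)_{nn}\big]^2. \tag{18}$$

The middle term has modulus at most $c_{mn}$. Because the $S_k$ are traceless and normalized, $\sum_{m<n}\phi_{mn}=Nw^z/2$.

**Contraction for $\nu\ge2$.** Write $A_j=\sum_kx_kS_k$ and $r_j=\sum_kx_k^2$. The weak law gives $r_j=O(1/N)$. Each term $\frac12[A_j,[A_j,\cdot]]$ in Eq. (17) lies between 0 and $2r_j$. We retain only the terms with $r_j\le\ell^{-2}$.

On traceless matrices, $\frac12\sum_k[S_k,[S_k,\cdot]]=N$. By sign symmetry and exchangeability, the retained sum has expectation equal to the identity times

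$$2MN\,\mathbb E[x_1^2;\,r_1\le\ell^{-2}]\ge\frac{2MN}{b}\,\sigma^2\Big(\frac b{2\ell^2}\Big)\,\mathbb P\Big(r_1\le\frac1{2\ell^2}\Big)=1-o(1).$$

Result (T), with $n=M$ and $r=2\ell^{-2}$, shows that the retained sum is at least $1-o(1)$. Equations (16) and (17) give $\tau\gamma\ge1-o(1)$. The matching upper bound follows below from the bulk spectrum.

**Slowest escape rate for $\nu<2$.** Define the decreasing function

$$\Psi(y)=\sup_{s>0}(s^a-sy)=(1-a)(a/y)^{a/(1-a)}.$$

It equals 1 at $y_*=a(1-a)^{1/a-1}$, and $g=y_*\ell^{1-1/a}$. We truncate the link rates at $c_*=\ell^{1/4-1/a}$, setting $\hat c_{mn}=\min(c_{mn},c_*)$ and $d_m=\sum_n\hat c_{mn}$.

For $\vartheta=s\ell^{1/a}$ with fixed $s$, we have $\vartheta c_*\to\infty$ and $1-e^{-\vartheta\hat c}\ge(1-e^{-\vartheta c_*})(1-e^{-\vartheta c})$. Equation (12) then gives $\mathbb Ee^{-\vartheta d_m}\le N^{-s^a+o(1)}$. Markov's inequality, optimized over $s$, yields

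$$\mathbb P\big(d_m\le y\ell^{1-1/a}\big)\le N^{-\Psi(y)+o(1)}. \tag{19}$$

A union bound shows that $\min_md_m\ge(1-o(1))g$.

Let $\hat C=(\hat c_{mn})$, with zero diagonal. By Eq. (12), $N\mathbb E\hat c_{mn}^2\le Nc_*^2\,\mathbb E\min(1,c_{mn}/c_*)\le3c_*^2\ell$. Result (B) gives $\|\hat C-\mathbb E\hat C\|=O(c_*\sqrt\ell)=o(g)$. Lowering rates lowers the Laplacian, so $\Lambda\ge\mathrm{diag}(d_m)-\hat C$. On vectors with zero sum, $\mathbb E\hat C\le0$. The second smallest eigenvalue $\Lambda_2$ of $\Lambda$ is therefore at least $(1-o(1))g$.

For the converse, fix $y>y_*$ and $\beta\in(\Psi(y),1)$, and take a set $\mathcal U$ of $\lceil N^\beta\rceil$ levels. The variables $Y_m=\ell^{1/a-1}\sum_{n\notin\mathcal U}c_{mn}$, for $m\in\mathcal U$, are independent and satisfy $\mathbb Ee^{-s\ell Y_m}=N^{-s^a+o(1)}$ for each $s>0$.

We apply Cramér's tilting argument. Choose $s$ with $as^{a-1}=y$, and reweight the law of $Y_m$ by $e^{-s\ell Y_m}$. Under the new law, the mean of $e^{-s'\ell Y_m}$ is $N^{s^a-(s+s')^a+o(1)}$ for $|s'|<s$. Markov's inequality with small $s'$ of either sign shows that $Y_m\to y$ under this law. Undoing the reweighting gives

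$$\mathbb P(|Y_m-y|\le\eta)\ge N^{-\Psi(y)-s\eta-o(1)}.$$

For small $\eta$, we have $\Psi(y)+s\eta<\beta$, so w.h.p. the smallest $Y_m$ is at most $y+\eta$. The links inside $\mathcal U$ are independent of the minimizing level, and they add only $O(N^{(\beta-1)/a})=o(g)$ to its escape rate. Thus $\min_mq_m\le(1+o(1))g$. Testing $\Lambda$ on the centred indicator of one level gives Fiedler's bound [19], $\Lambda_2\le\frac N{N-1}\min_mq_m$. Together with Eq. (18), this proves

$$\Lambda_2=(1+o(1))g,\qquad \min_{m<n}\omega^\pm_{mn}\ge\min_md_m-c_*\ge(1-o(1))g. \tag{20}$$

**Exceptional pairs for $\nu<2$.** Equation (16) does not make $\mathcal D-\mathcal D_0$ smaller than $g$, so we isolate the largest terms. Set $u=N^{-1/10}$ and $\epsilon=(2-\nu)/20$, and call a pair $k\ne l$ exceptional if $|G_{kl}|>u$.

By Eq. (14), a given pair is exceptional with probability at most $N^{-3.7}$. The sum in Eq. (15) has mean at most $N^\epsilon u^{2-p}\le N^{-\epsilon}$. Hence $\mathcal D=\mathcal D_1+\mathcal R_u$ with $\|\mathcal R_u\|_2=O(N^{-\epsilon/2})$, where $\mathcal D_1$ consists of $\mathcal D_0$ and the exceptional terms.

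The generators that occur in exceptional pairs form a set of size $O(N^{0.3})$. Given its size, this set is uniformly distributed, because the rows of $X$ are exchangeable. A random generator is diagonal with probability $O(1/N)$, and two random off-diagonal generators share a level with probability $O(1/N)$. So w.h.p. all these generators lie on pairwise disjoint links.

Their levels also avoid the slowest escape rates. Let $y_1>y_*$ solve $\Psi(y_1)=1/2$. Deleting from $d_m$ the links that carry $k$ and $l$ changes it by at most $2c_*=o(g)$ and makes it independent of $G_{kl}$. By Eq. (19), the expected number of exceptional pairs whose links contain a level with $d_m\le y_1\ell^{1-1/a}$ is at most $N^{0.3-0.5+o(1)}$. So w.h.p. there is none.

Consider an exceptional pair on disjoint links $e$ and $e'$. Since $S_kS_l=0$, its contribution to $\mathcal D_1$ is $Y\mapsto G_{kl}S_lYS_k+G_{lk}S_kYS_l$. This map acts within the space

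$$\mathcal B_{kl}=\mathrm{span}\{|m\rangle\langle n|,\ |n\rangle\langle m|:\ m\in e,\ n\in e'\}$$

and vanishes on its orthogonal complement. Its norm is $|G_{kl}|/2\le(w_k+w_l)/4\le(c_e+c_{e'})/2$.

The spaces $\mathcal B_{kl}$ are mutually orthogonal and are spanned by eigenvectors of $\mathcal D_0$. For $m\in e$ and $n\in e'$, Eq. (18) gives

$$\omega^\pm_{mn}-\frac{c_e+c_{e'}}2\ge\frac{q_m-c_{mn}-c_e}2+\frac{q_n-c_{mn}-c_{e'}}2\ge\frac{d_m+d_n}2-2c_*.$$

Let $\mathcal B$ be the sum of these spaces. It has dimension $O(N^{0.3})$ and contains only matrices with zero diagonal. For some fixed $\eta_0>0$, w.h.p. $\mathcal D_1$ is block diagonal, with

$$\mathcal D_1=\mathcal D_0\ \text{ on }\mathcal B^\perp,\qquad \mathrm{Re}\,\mathcal D_1\le-(1+\eta_0)g\ \text{ on }\mathcal B. \tag{21}$$

**Spectral gap for $\nu<2$.** Here we restrict all superoperators to traceless matrices. Let $\mu$ be the smallest eigenvalue of $-\mathcal D_0$ on $\mathcal B^\perp$. This space contains the traceless diagonal matrices, so Eq. (20) gives $\mu=(1+o(1))g$. By Eq. (21), $\tau\gamma\ge\mu-\|\mathcal R_u\|=(1-o(1))g$.

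For weak $H$, we have $\|\tau L-\mathcal D_1\|=O(N^{-c})$ for some $c>0$. Put $t=\ell/g$, which is polylogarithmic in $N$. Since $\mathrm{Re}(\mathcal D_1+\mu)\le0$, Duhamel's formula gives

$$\|e^{t(\tau L+\mu)}-e^{t(\mathcal D_1+\mu)}\|=O(tN^{-c}).$$

On $\mathcal B$, the second exponential has norm at most $N^{-\eta_0/2}$ w.h.p. On $\mathcal B^\perp$, it is Hermitian and has the eigenvalue 1. Thus $e^{t(\tau L+\mu)}$ is within a negative power of $N$ of a Hermitian matrix with eigenvalue 1.

By (K), $e^{t(\tau L+\mu)}$ has an eigenvalue $1+o(1)$. Its spectral radius is $e^{t(\mu-\tau\Delta\lambda)}$, so $\tau\Delta\lambda\le\mu+o(g)$. Since $\gamma\le\Delta\lambda$, Theorem 1 follows for $\nu<2$, with Eq. (5) obtained from Eq. (3).

**Bulk spectrum.** Let $\mathcal A$ be the Hermitian superoperator defined by $\mathcal A|m\rangle\langle n|=-\frac12(q_m+q_n)|m\rangle\langle n|$. Let $\Phi(x)$ be either $e^{sx}$ with fixed $s$, or $z/(z-x)$ with $z\ge1$. We claim that, for every $\nu$ and uniformly in $z$,

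$$\|\Phi(\mathcal D)-\Phi(\mathcal A)\|_2^2=O(N). \tag{22}$$

Both functions are bounded and Lipschitz on $x\le0$. The diagonal sector has dimension $N$, so Eqs. (13) and (18) give

$$\|\Phi(\mathcal D_0)-\Phi(\mathcal A)\|_2^2\le C\Big(N+\sum_{m<n}[\min(1,c_{mn})+\phi_{mn}]\Big)=O(N).$$

For $\nu\ge2$, Duhamel's formula or the resolvent identity, with Eqs. (16) and (17), gives $\|\Phi(\mathcal D)-\Phi(\mathcal D_0)\|_2=O(N^\epsilon)$ for every $\epsilon>0$. For $\nu<2$, the same argument gives $\|\Phi(\mathcal D)-\Phi(\mathcal D_1)\|_2=o(1)$, while Eq. (21) gives $\|\Phi(\mathcal D_1)-\Phi(\mathcal D_0)\|_2^2\le4\dim\mathcal B$. This proves Eq. (22).

Two escape rates share only one link rate, which tends to zero. They are therefore asymptotically independent, and by Chebyshev's inequality the empirical law of the $q_m$ converges to that of $Z$. The empirical law of $(q_m+q_n)/2$ then converges to that of the mean of two independent copies of $Z$, which is the law of $2^{1/a-1}Z$.

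Now take $z=1$. A weak Hamiltonian changes the resolvent by $o(N)$ in Hilbert–Schmidt norm. By Eq. (22) and (K), the $N^2$ numbers $1/(1-\tau\lambda)$ can be paired with the numbers $1/[1+(q_m+q_n)/2]$ with vanishing mean squared difference. Inverting the map $x\mapsto1/(1+x)$ proves the first part of Theorem 2.

For $\nu\ge2$, the limit is the point mass at 1. Hence $\tau\Delta\lambda\le1+o(1)$, which completes Theorem 1.

**Outlier fraction.** Let $\nu<2$, and let $x$ be deterministic and of order $N^{1/a-1}$. By Eq. (12), for every $s>0$,

$$\int_0^\infty e^{-sy}x^a\,\mathbb P(q_1>xy)\,dy=\frac{x^a}{s}\big(1-\mathbb Ee^{-sq_1/x}\big)\to s^{a-1}.$$

The continuity theorem for Laplace transforms and monotonicity in $y$ give $\mathbb P(q_1>x)\sim x^{-a}/\Gamma(1-a)$. For fixed $\eta\in(0,1)$,

$$\mathbb P(q_1>x,\ q_2>x)\le\mathbb P(c_{12}>\eta x)+\mathbb P(q_1>(1-\eta)x)^2,$$

and the first term on the right is $O(x^{-a}/N)=o(x^{-2a})$. By Chebyshev's inequality, the number of levels with $q_m>x$ is $\mathcal N(x)=(1+o(1))Nx^{-a}/\Gamma(1-a)$. Monotonicity and Eq. (3) extend this to any fixed multiple $x$ of $\tau$.

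The number of ordered pairs with $q_m+q_n>x$ lies between $2N\mathcal N(x)-\mathcal N(x)^2$ and $2N\mathcal N((1-\eta)x)+\mathcal N(\eta x)^2$. Hence the number of rates $\bar\omega=(q_m+q_n)/(2\tau)$ above a fixed $y>0$ is

$$(1+o(1))\,\frac{2N^2(2\tau y)^{-a}}{\Gamma(1-a)},$$

which is of order $N^{1+a}$.

Apply Eq. (22) and (K) with $z=\tau$, pairing $1/(1-\lambda)$ with $1/(1+\bar\omega)$. For fixed $\eta$, and with $O(N)$ exceptions, $\bar\omega\le1-\eta$ implies $\mathrm{Re}\,\lambda>-1$, and $1+\eta<\bar\omega\le1/\eta$ implies $\mathrm{Re}\,\lambda<-1$. The exceptions are negligible compared with $N^{1+a}$. Letting $\eta\to0$ proves Eq. (6).

**Coherence decay.** For any superoperator $\mathcal E$, the second moment of a Haar state gives

$$\mathbb E_\psi\|\mathcal E(|\psi\rangle\langle\psi|)\|_2^2=\frac{\|\mathcal E\|_2^2+\|\mathcal E(I)\|_2^2}{N(N+1)}.$$

Take $H=0$ and $\mathcal E=e^{s\mathcal D}-e^{s\mathcal A}$. Both terms in the numerator are $O(N)$, by Eqs. (22) and (17). Hence

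$$\big\|\rho(s\tau)-|\varphi\rangle\langle\varphi|\big\|_2^2=O(1/N),\qquad \varphi_m=e^{-sq_m/2}\psi_m.$$

Given $X$, the squared norm $\|\varphi\|^2$ has variance $O(1/N)$ and mean $N^{-1}\sum_me^{-sq_m}\to e^{-s^a}$.

By the Hoffman–Wielandt inequality, the eigenvalues $r_1\ge r_2\ge\cdots$ of $\rho(s\tau)$ satisfy $r_1\to e^{-s^a}$ and $\sum_{i\ge2}r_i^2=O(1/N)$. Jensen's inequality gives

$$(1-r_1)\ln\frac{1-r_1}{\sum_{i\ge2}r_i^2}\le S(\rho)\le(1-r_1)\ell+\ln2,$$

so $S(\rho)/\ell\to1-e^{-s^a}$. Moreover, $\sum_m\rho_{mm}^2\le2\sum_m|\psi_m|^4+O(1/N)=O(1/N)$, so $S(\mathrm{diag}\,\rho)=\ell-O(1)$. This proves Eq. (7) for $H=0$.

A weak Hamiltonian changes $\rho(s\tau)$ by at most $2s\tau\|H\|=o(1)$ in trace norm. By Fannes' inequality [20], it changes $C_E$ by $o(\ell)$. This completes Theorem 3.

**General Hamiltonians.** Let $Q=\sum_jJ_j^\dagger J_j$, and let $U(t)=\exp[-t(iH+Q/(2\tau))]$ be the no-jump propagator, which is a contraction. The expansion in the number of jumps gives $\rho(t)\ge U(t)|\psi\rangle\langle\psi|U(t)^\dagger$. Since $1-|z|^2\le2(1-\mathrm{Re}\,z)$, the Haar mean of the left side of Eq. (8) is at most $2\|U(t)-e^{-iHt}\|_1/N$.

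Divide $t$ into $n=\lfloor ht\rfloor+1$ steps of length $\delta$, so that $h\delta\le1$. Let $P$ project onto the eigenvalues of $\delta Q/\tau$ that are at most 1, and let $k$ be the rank of $I-P$. The Hamiltonian $H'=PHP+(I-P)H(I-P)$ satisfies $\|H-H'\|_1\le2kh$.

By Duhamel's formula, replacing $H$ by $H'$ changes each of $U(\delta)$ and $e^{-iH\delta}$ by at most $2k$ in trace norm. After this replacement, both operators commute with $P$. They differ by at most $2k$ on the range of $I-P$, and by at most $\operatorname{Tr}[P\delta Q/\tau]$ on the range of $P$. Summing over the steps gives

$$\|U(t)-e^{-iHt}\|_1\le6n\operatorname{Tr}\min(1,\delta Q/\tau).$$

The off-diagonal entries of the $J_j$ contribute at most $2q_m$ to $Q_{mm}$. Their diagonal entries contribute $w^z$ in total. By concavity and Eq. (12), for deterministic $0<x\le1$,

$$\operatorname{Tr}\min(1,xQ)\le\sum_m\min(1,xQ_{mm})\le\sum_m\min(1,2xq_m)+xw^z=O(Nx^a).$$

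The bound $O(Nx^a)$ on the trace is trivial for $x>1$. Take $x=\delta N^{1-1/a}$ and use $N^{1/a-1}/\tau=O(1)$. This gives $\|U(t)-e^{-iHt}\|_1/N=O(t^a(n/N)^{1-a})$, which proves Eq. (8). The state $\psi_t$ is Haar distributed and has coherence $\ell-O(1)$, so Fannes' inequality gives the statement about $C_E$.

For the converse, $Y=\rho-I/N$ is traceless and obeys $\dot Y=LY+W/(N\tau)$. In any basis for which $\gamma>0$, Eq. (4) gives

$$\|Y(t)\|_2\le e^{-\gamma t}+\frac\zeta N,\qquad \zeta=\frac{\|W\|_2}{\tau\gamma}. \tag{23}$$

In the SU($N$) basis, $\zeta=o(1)$ for every $\nu$, by Eq. (16) and Theorem 1. The inequality $\|Y\|_1\le\sqrt N\|Y\|_2$ completes Theorem 4.

**Fisher information.** We use three standard facts [14,21]. First, $F\le4t^2\|V\|^2$, also in the presence of noise that does not depend on $\theta$. Second, $F=2\sum_{i,j}|\langle i|\partial_\theta\rho|j\rangle|^2/(r_i+r_j)$ in the eigenbasis of $\rho$. Third, $F\ge\|\partial_\theta\rho\|_1^2$, as is seen by measuring the sign of $\partial_\theta\rho$.

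For $t\le2\ell/\gamma$, the first fact gives $F\le16(\ell/\gamma)^2$. For later times, Eq. (23) gives, w.h.p. and for all initial states, $\rho\ge I/(2N)$ and

$$\|\partial_\theta\rho(t)\|_2\le2\int_0^te^{-\gamma(t-t')}\|Y(t')\|_2\,dt'\le2te^{-\gamma t}+\frac{2\zeta}{N\gamma}\le\frac1{N\gamma}.$$

Here we used that $[V,\rho]=[V,Y]$ is traceless. The second fact then gives $F\le2/(N\gamma^2)$, which proves the upper bound.

For the lower bound, let $E(\theta)$ be the difference between the noisy and noiseless states at time $t$. Fix $x\in(0,1)$. Equation (8), with $h$ replaced by $h+1/t$, gives $\|E(\theta)\|_1=o(1)$ at $\theta=0$ and at $\theta=x/t$. Duhamel's formula gives $\|E''(\theta)\|_1\le8t^2$. Taylor's theorem yields $\|E'(0)\|_1/t\le o(1)+4x$, and therefore $\|E'(0)\|_1=o(t)$.

For the noiseless state, $\|\partial_\theta\rho\|_1$ is twice the standard deviation of $\int_0^te^{iHt'}Ve^{-iHt'}dt'$ in the state $\psi$. Under either hypothesis, this operator is $tV+o(t)$ in norm. The variance of $V$ in a Haar state tends to $v$, so the third fact proves Eq. (10). Choosing $t=N^{2/\nu-1}/\ell$ and using Theorem 1 gives Eq. (11).

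**Pauli basis.** Each nonidentity Pauli string $P$ is an eigenvector of $-\mathcal D_0$ with eigenvalue $2\Sigma_P/N$. Here $\Sigma_P$ is the sum of $w_k$ over the $N^2/2$ strings that anticommute with $P$. Equation (12) and Markov's inequality give, for fixed $s,y>0$,

$$\mathbb P\big(\Sigma_P\le yN^{1/a}\ell^{1-1/a}\big)\le N^{sy-(2s)^a/4+o(1)}.$$

Choose $(2s)^a=16$ and $y=1/s$, so that the right side is $N^{-3+o(1)}$. A union bound over $P$ shows that, w.h.p., $-\mathcal D_0\ge2y(N/\ell)^{1/a-1}$ on traceless matrices.

The first estimate of Eq. (16), with $\epsilon<1/a-1$, then gives $\tau\gamma\ge y(N/\ell)^{1/a-1}$ w.h.p. By Eq. (3), $1/\gamma=O(\ell^{1/a-1})$. Finally, $\|W\|_2\le\sqrt N\|\mathcal D-\mathcal D_0\|$, so $\zeta=o(\sqrt N)$. For $t\ge\ell/\gamma$, Eq. (23) gives $\|Y(t)\|_1\le(1+\zeta)/\sqrt N=o(1)$. This proves Theorem 6.

## Data availability

No simulations were performed and no data were generated. The value 0.18 quoted for $N=50$ is an evaluation of the asymptotic formula.
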